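\documentclass[12pt,oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\DeclareMathOperator{\const}{const}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathbf e}

\begin{document}
\title{The subexponential factor in the growth of bilinear maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g(n)$ be the largest entry that can be produced from $n$ copies of a positive vector in $\R^d$ by a bilinear map with nonnegative coefficients, and let $\lambda>0$ be its growth rate. For $d\ge 2$, we prove that $g(n)/\lambda^n$ lies between $\exp(-K(\log n)^{1-2/(d+1)})$ and $Kn^{2^{d-2}}$ for some constant $K$. The upper bound is optimal and confirms a conjecture of Bui. The lower bound is optimal up to replacing $d$ by $d-O(1)$. In particular, $g(n)/\lambda^n$ may tend to zero along a set of density one, and $g(n)$ need not be of order $n^r\lambda^n$ for any $r$. We also show that $g(n)$ need not be of the form $n^{r+o(1)}\lambda^n$, and we give an integer system whose growth rate is an integer that no linear pattern attains.
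\end{abstract}
\maketitle

\section{Introduction}
The norm of the $n$-th power of a matrix with spectral radius $\rho>0$ is of order $n^r\rho^n$ for an integer $r\ge 0$. For a bilinear map, the $n$-th power of a vector depends on the placement of the brackets, and one asks for the largest outcome. This problem arose in Rote's work on minimal dominating sets in trees \cite{rote}, and Bui \cite{bui1} proved that the largest outcome has an exponential growth rate. In this paper, we study the factor that remains after the exponential term is removed.

A \emph{system} $(*,s)$ consists of a vector $s\in\R^d$ with \emph{positive} entries and a bilinear map $*:\R^d\times\R^d\to\R^d$,
\[
(x*y)_k=\sum_{i,j}c^{(k)}_{i,j}x_iy_j,
\]
with \emph{nonnegative} coefficients. All trees below are rooted plane binary trees, and $|T|$ is the number of leaves of $T$. The vector $v(T)$ is $s$ if $T$ is a leaf, and $v(T')*v(T'')$ if $T$ has left branch $T'$ and right branch $T''$. We set
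\[
g_k(n)=\max_{|T|=n}v(T)_k,\qquad g(n)=\max_k g_k(n).
\]

A \emph{linear pattern} $P=(T,\ell)$ is a tree with at least two leaves, one of which is marked. When a variable $x$ replaces $s$ at the marked leaf $\ell$, the root receives $M(P)x$ for a nonnegative matrix $M(P)$. The \emph{rate} $\bar\lambda_P$ is the $(|T|-1)$-th root of the spectral radius of $M(P)$. The main theorem of \cite{bui1} states that the \emph{growth rate}
\[
\lambda=\lim_{n\to\infty}\sqrt[n]{g(n)}
\]
exists and equals $\sup_P\bar\lambda_P$. We assume $\lambda>0$ throughout.

The strongest refinement that we know of is also due to Bui \cite{bui2}: for every system there are $r,r'\ge 0$ such that
\begin{equation}\label{eq:old}
\const n^{-r}\lambda^n\le g(n)\le\const n^{r'}\lambda^n.
\end{equation}
Here and below, $\const$ stands for a positive constant, which may depend on the system and may change between occurrences.

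We improve both sides of \eqref{eq:old}. The \emph{dependency graph} has vertices $1,\dots,d$, with edges from $k$ to $i$ and to $j$ whenever $c^{(k)}_{i,j}>0$. Its strongly connected components are called \emph{components}. A component is \emph{lower} than another one if it can be reached from it. Let $R\le d$ be the number of components in a longest chain, and put $r_1=0$ and $r_l=2^{l-2}$ for $l\ge 2$.

\begin{theorem}\label{thm:main}
For every system there is a constant $K$ such that for every $n\ge 2$,
\[
\exp\left(-K(\log n)^{1-\frac{2}{d+1}}\right)\le\frac{g(n)}{\lambda^n}\le Kn^{r_R}.
\]
\end{theorem}

The upper bound was conjectured in \cite{bui2} with the exponent $2^R$. An example from the same paper shows that $r_R$ cannot be lowered: if $d\ge 2$, $s=(1,\dots,1)$ and
\[
x*y=(x_1y_1,\ x_1y_2+x_2y_1,\ x_2y_2,\ \dots,\ x_{d-1}y_{d-1}),
\]
then $R=d$ and $g(n)$ is of order $n^{2^{d-2}}$.

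The lower bound replaces $n^{-r}$ in \eqref{eq:old} by $n^{-o(1)}$. The analogy with matrices suggests that a constant should be possible. This is false, and the unusual form of the bound is the correct one. We say that a system has \emph{dips of order $\gamma$} if $g(n)$ is bounded, $g(2^k)\ge\const$ for every $k$ (so that $\lambda=1$), and
\[
g(n)\le\exp\left(-\const(\log n)^\gamma\right)
\]
for all $n$ in a set of natural density one.

\begin{theorem}\label{thm:dips}
There are commutative systems, with all coefficients positive, that have
\begin{itemize}
\item[(a)] dimension $12$ and dips of order $1/3$;
\item[(b)] any given dimension $d\ge d_0+3$ and dips of order $1-\frac{2}{d-d_0}$, where $d_0$ is an absolute constant.
\end{itemize}
\end{theorem}

Thus the best exponent of $\log n$ in Theorem \ref{thm:main} is $1-2/d+O(1/d^2)$. Theorem \ref{thm:dips} answers negatively \cite[Question 1]{bui2}, which asks whether $g(n)$ is always of order $n^r\lambda^n$ for some $r$. It also answers negatively the question in \cite[Remark 1]{bui1} of whether $g(p+q)\le\const g(p)g(q)$, since by Fekete's lemma this inequality would give $g(n)\ge\const\lambda^n$.

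One could still hope that $g(n)=n^{r+o(1)}\lambda^n$ for some $r$. This fails as well.

\begin{theorem}\label{thm:no-exponent}
There is a system with $\lambda=1$ such that
\[
\liminf_{n\to\infty}\frac{\log g(n)}{\log n}=0,\qquad\limsup_{n\to\infty}\frac{\log g(n)}{\log n}=1.
\]
\end{theorem}

Non-integer and nonexistent exponents are known for products drawn from a set of real matrices, see \cite{morris,protasov,varney}. Theorem \ref{thm:no-exponent} is an analogue of the example of Morris \cite{morris} under our sign conditions. Theorem \ref{thm:dips} has no counterpart there, because the largest norm of a product is submultiplicative in the length. On the other hand, tree automata with nonnegative integer weights and subexponential growth always have an integer degree of growth, by the work of Paul and of Gallot, Lhote and Nguyen (see \cite{gallot}).

Finally, \cite[Question 1]{bui1} asks whether, for a system with integer coefficients and entries, an algebraic growth rate must be the rate of a pattern. The method behind Theorem \ref{thm:dips} gives a small counterexample. We write $\one$ for the all-ones vector.

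\begin{theorem}\label{thm:algebraic}
Let $s=(4,2,1)$ and
\[
x*y=t(x)Sy+t(y)Sx+(2x_2y_2-x_1y_3-x_3y_1)\one,
\]
where
\[
t(x)=x_1+2x_2+x_3,\qquad S=\begin{bmatrix}4&4&1\\2&5&2\\1&4&4\end{bmatrix}.
\]
Then the coefficients of $*$ are positive integers, $\lambda=162$, and $\bar\lambda_P<162$ for every pattern $P$.
\end{theorem}

Theorems \ref{thm:main} and \ref{thm:dips} are proved in Sections \ref{sec:main} and \ref{sec:dips}, each followed by a section that proves its lemmas. Sections \ref{sec:no-exponent} and \ref{sec:algebraic} treat Theorems \ref{thm:no-exponent} and \ref{thm:algebraic}, and Section \ref{sec:discussions} describes what remains open.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The proof does not use the existence of the limit. In this section and the next, we put $\lambda_k=\limsup_n\sqrt[n]{g_k(n)}$ and $\lambda=\max_k\lambda_k$. Dividing $s$ by $\lambda$ divides $g(n)$ by $\lambda^n$, so we may assume $\lambda=1$.

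For a vertex $u$ of a tree $T$, let $T_u$ be the subtree rooted at $u$, and let $u',u''$ be the children of $u$ if it is internal. Let $M_u$ be the matrix of the pattern obtained by contracting $T_u$ to a marked leaf, with $M_u=I$ at the root. Then $v(T)=M_uv(T_u)$. If $N_{u'}$ and $N_{u''}$ are the matrices of $x\mapsto x*v(T_{u''})$ and $y\mapsto v(T_{u'})*y$, then
\begin{equation}\label{eq:chain}
M_{u'}=M_uN_{u'},\qquad M_{u''}=M_uN_{u''}.
\end{equation}

We need three lemmas, whose proofs are postponed to Section \ref{sec:lemmas}. The first one is from \cite{bui1,bui2}.

\begin{lemma}\label{lem:component}
Let $\lambda=1$. If there is a path from $i$ to $j$, then $\lambda_j\le\lambda_i$. If $i,j$ lie in one component, then $M(P)_{i,j}$ is bounded independently of the pattern $P$.
\end{lemma}

\begin{lemma}\label{lem:window}
Let $\lambda=1$. For every $n\ge 2$ there is $n'\in[n,3n]$ with $g(n')\ge\min_i s_i$.
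\end{lemma}

\begin{lemma}\label{lem:caps}
Let $X_0\subseteq X_1\subseteq\cdots$ be nonempty finite subsets of $\R^d$ with bounded union. Put
\[
\varphi_k(f)=\max_{x\in X_k}f\cdot x,\qquad\delta_k=\max_{|f|=1}\left(\varphi_{k+1}(f)-\varphi_k(f)\right),
\]
where $|\cdot|$ is the Euclidean norm. Then $\sum_{k<L}\delta_k\le\const L^{1-2/(d+1)}$ for every $L\ge 1$.
\end{lemma}

\subsection*{The upper bound}
The \emph{level} of a component $C$ is the number of components in a longest chain with greatest element $C$. We show by induction that $g_k(n)\le\const n^{r_l}$ when $k$ lies in a component $C$ of level $l$. A bar denotes the restriction of a vector to $C$, or of a matrix to $C\times C$. By Lemma \ref{lem:component}, all matrices $\bar M_u$ are bounded by one constant.

If $l=1$, no edge leaves $C$. Hence $\bar v(T)=\bar M_u\bar s$ for any leaf $u$, and this is bounded.

Let $l\ge 2$ and $|T|=n$. For an internal vertex $u$ and $k\in C$, the entry $v(T_u)_k$ is the sum of the terms $c^{(k)}_{i,j}v(T_{u'})_iv(T_{u''})_j$. A nonzero term has $i\in C$, or $j\in C$, or both $i,j$ in lower components. By the induction hypothesis,
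\[
\bar v(T_u)\le\bar N_{u'}\bar v(T_{u'})+\bar N_{u''}\bar v(T_{u''})+\const\left(|T_{u'}||T_{u''}|\right)^{r_{l-1}}\one.
\]
We expand this inequality from the root down to the leaves. By \eqref{eq:chain} we have $\bar M_u\bar N_{u'}\le\bar M_{u'}$, and likewise for $u''$. Since the $\bar M_u$ are bounded,
\[
v(T)_k\le\const\Big(n+\sum_{u\text{ internal}}\left(|T_{u'}||T_{u''}|\right)^{r_{l-1}}\Big).
\]
For $l=2$ this is at most $\const n$. For $l\ge 3$, counting pairs of leaves by their nearest common ancestor gives $\sum_u|T_{u'}||T_{u''}|=\binom n2$. As $r_{l-1}\ge 1$, the displayed sum is at most $\binom n2^{r_{l-1}}\le n^{r_l}$. This completes the induction.

\subsection*{Reduction of the lower bound to bounded systems}
Let $C$ be minimal among the components on which $\lambda_k=1$. There is $\mu\in(0,1)$ with $g_j(n)\le\const\mu^n$ for every $j$ in a lower component. We claim that $g_k(n)$ is bounded for $k\in C$.

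In a tree $T$, consider the path $u_0,\dots,u_q$ from the root to a leaf that always moves to a child with at least half of the leaves, and put $n_a=|T_{u_a}|$. We split $\bar v(T_{u_a})$ according to whether the index at $u_{a+1}$ lies in $C$ or in a lower component. Applying the upper bound to the other child, we obtain
\[
\bar v(T_{u_a})\le\bar N_{u_{a+1}}\bar v(T_{u_{a+1}})+\const\mu^{n_a/2}n_a^{r_R}\one.
\]
The numbers $n_a$ are distinct, so the same expansion as before gives
\[
v(T)_k\le\const\Big(1+\sum_{n\ge 1}\mu^{n/2}n^{r_R}\Big)<\infty.
\]

The coordinates in $C$ and in the lower components therefore form a system of dimension at most $d$ with $\lambda=1$ and bounded $g(n)$. It suffices to prove the lower bound for this subsystem, so we assume from now on that $g(n)$ is bounded.

\subsection*{The lower bound}
Lemma \ref{lem:window} provides a good tree that may have too many leaves. We remove the excess by replacing subtrees with smaller ones. Put $\sigma=\min_is_i$ and apply Lemma \ref{lem:caps} to
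\[
X_k=\{v(T):|T|\le 2^k\}.
\]

Suppose $e\ge 4$ and $2^k\le e<2^{k+1}$. Take a tree $T$ with $n+e$ leaves and an index $i$ with $v(T)_i=g(n+e)$. Descending from the root through larger children, we find $u$ with $2^{k-1}<|T_u|\le 2^k$. Let $f$ be the $i$-th row of $M_u$. It is nonnegative, so $\varphi_{k-2}(f)\ge f\cdot s\ge\sigma|f|$. Hence
\[
g(n+e)=f\cdot v(T_u)\le\varphi_k(f)\le\left(1+\frac{\delta_{k-2}+\delta_{k-1}}{\sigma}\right)\varphi_{k-2}(f).
\]
Replace $T_u$ by a tree with at most $2^{k-2}$ leaves that attains $\varphi_{k-2}(f)$. The new tree has $n+e'$ leaves, where $0<e'<e-2^{k-2}$, and it shows that
\[
g(n+e)\le\exp\left(\frac{\delta_{k-2}+\delta_{k-1}}{\sigma}\right)g(n+e').
\]

Start with $e=n'-n\le 2n$ from Lemma \ref{lem:window}, and repeat this step until $e\le 3$. Each value of $k$ occurs at most four times. The remaining excess costs a constant factor: since $s*s\le\const s$, contracting a subtree with two leaves shows that $g(m+1)\le\const g(m)$ for every $m$. Altogether,
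\[
\sigma\le g(n')\le\const\exp\Big(\frac 8\sigma\sum_{k<\log_2(2n)}\delta_k\Big)g(n),
\]
and Lemma \ref{lem:caps} finishes the proof.

\section{Proofs of the lemmas for Theorem \ref{thm:main}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:component}]
Substituting one pattern at the marked leaf of another multiplies their matrices. Since $s$ is positive, an edge from $i$ to $j$ gives a pattern with two leaves whose matrix has a positive $(i,j)$ entry. A path from $i$ to $j$ thus gives a fixed pattern $P_{ij}$ with $M(P_{ij})_{i,j}>0$. It follows that $g_j(n)\le\const g_i(n+a)$ for a fixed $a$, so $\lambda_j\le\lambda_i$.

Substituting $P=(T,\ell)$ repeatedly into itself gives $g(q(|T|-1)+1)\ge (M(P)_{i,i})^qs_i$ for every $q$. As $\lambda=1$, all diagonal entries of all pattern matrices are at most $1$. For distinct $i,j$ in one component, this yields $M(P)_{i,j}M(P_{ji})_{j,i}\le 1$.
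\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:window}]
Put $G(m)=g(m)/\min_is_i$. If the statement fails for $n$, there is $\mu\in(0,1)$ with $G(m)\le\mu^{m-1}$ for $n\le m\le 3n$. We extend this inequality by induction to every $N>3n$, which contradicts $\lambda=1$.

A tree $T$ attaining $g(N)$ has a subtree $T_u$ with $m\in[N/3,2N/3]$ leaves, found by descending through larger children. Since $v(T_u)\le G(m)s$, we have $v(T)\le G(m)M_us$. Here $M_us$ is the vector of a tree with $N-m+1$ leaves. Both $m$ and $N-m+1$ lie in $[n,N-1]$, so $G(N)\le G(m)G(N-m+1)\le\mu^{N-1}$.
\end{proof}

The next proof uses spherical caps in the way familiar from the approximation of convex bodies by polytopes \cite{bronshtein,dudley}.

\begin{proof}[Proof of Lemma \ref{lem:caps}]
Let $\rho>0$ be at least the diameter of $\bigcup_kX_k$, so that $\delta_k\le\rho$. Let $Y_k$ be the union of the balls of radius $\rho$ centered at the points of $X_k$. Take a unit vector $f$ attaining $\delta_k$. The set $Y_k$ lies in the halfspace $f\cdot y\le\varphi_k(f)+\rho$, while one of the balls of $Y_{k+1}$ has a cap of height $\delta_k$ outside this halfspace. The base of the cap has radius at least $\sqrt{\rho\delta_k}$. Therefore
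\[
\operatorname{vol}(Y_{k+1})-\operatorname{vol}(Y_k)\ge\const\delta_k^{(d+1)/2}.
\]
The volumes are bounded, so $\sum_k\delta_k^{(d+1)/2}<\infty$. H\"older's inequality gives the conclusion.
\end{proof}

\section{Proof of Theorem \ref{thm:dips}}\label{sec:dips}

We build systems in which perfect binary trees are optimal and there is a penalty for joining perfect trees of different heights. The penalty is roughly the squared distance between their vectors. Most values of $n$ force about $\log n$ such joins, so the task is to keep the vectors of the perfect trees far apart.

It is convenient to replace the orthant by other cones. A \emph{cone} $\K$ will always be a finitely generated convex cone that has nonempty interior and contains no line. We write $x\preceq y$ for $y-x\in\K$, and $\ee$ denotes a fixed interior point. A linear form is \emph{strictly positive} if it is positive on $\K\setminus\{0\}$. A bilinear map is \emph{strictly positive} if it sends pairs of nonzero vectors of $\K$ to the interior of the target cone, which is $\K$ unless another is indicated. Quadratic maps are homogeneous, and we identify such a map $F$ with the commutative bilinear map for which $x*x=F(x)$. Strict positivity can be tested on the generators, so it survives small perturbations.

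The lemmas of this section are proved in Section \ref{sec:lemmas2}. The first one takes us from cones back to systems. The vectors $v(T)$ are defined as before.

\begin{lemma}\label{lem:lift}
Let $\K$ have $d$ generators, let $*$ be bilinear with $\K*\K\subseteq\K$, let $s$ be an interior point, and let $t$ be a strictly positive linear form. There is a system in $\R^d$ whose $g(n)$ is within constant factors of $\max_{|T|=n}t(v(T))$. If $*$ is commutative and strictly positive, the system can be chosen commutative with positive coefficients.
\end{lemma}

We call a sequence $p_0,p_1,\dots$ \emph{admissible} in $\K$ if $p_0$ is an interior point and there are a strictly positive linear form $t$ and a strictly positive quadratic map $F$ such that for all $j,k$,
\[
t(p_k)=1,\qquad F(p_k)=p_{k+1},\qquad F(p_j-p_k)\in\K.
\]
With $s=p_0$, the vector of the perfect tree of height $k$ is then $p_k$.

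Other trees are estimated by a random labeling. Every internal vertex independently chooses one of its two children uniformly at random. The \emph{label} $h(u)$ is the length of the path from $u$ to a leaf that follows these choices. A given leaf at distance $l$ below $u$ is reached with probability $2^{-l}$, so
\begin{equation}\label{eq:tail}
\Pr(h(u)>x)\le|T|\,2^{-x}.
\end{equation}
We write $h(T)$ for the label of the root. An internal vertex $u$ is a \emph{defect} if $h(u')\ne h(u'')$.

\begin{lemma}\label{lem:labels}
Let $(p_k)$ be admissible and $s=p_0$. Suppose that $F(p_j-p_k)\succeq\Delta(j,k)\ee$ for some numbers $\Delta(j,k)\ge 0$. Then there is $c>0$ such that for every tree $T$,
\[
v(T)\preceq\mathbb E\Big[\exp\Big(-c\sum_{u\text{ internal}}\Delta(h(u'),h(u''))\Big)\,p_{h(T)}\Big].
\]
\end{lemma}

\begin{proposition}\label{prop:criterion}
Let $(p_k)$ be admissible in a cone with $d$ generators, and let $0<\epsilon<1$. Suppose that a quadratic form $H$ vanishes at every $p_k$ and satisfies
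\[
H(p_j-p_k)\ge\const k^{-\epsilon}\qquad(j<k).
\]
Then some commutative system in $\R^d$ with positive coefficients has dips of order $1-\epsilon$.
\end{proposition}

\begin{proof}
Replace $F$ by $F+\kappa H\ee$ for a small $\kappa>0$. The new map still shows that $(p_k)$ is admissible, and Lemma \ref{lem:labels} applies to it with $\Delta(j,k)=\kappa H(p_j-p_k)$. In particular $t(v(T))\le 1$, with equality for perfect trees.

Let $|T|=n$. For every outcome of the labeling,
\[
2^{h(T)}-n=\sum_{u\text{ internal}}\left(2^{h(u)}-2^{h(u')}-2^{h(u'')}\right)=\sum_{u\text{ defect}}\pm\left(2^{h(u')}-2^{h(u'')}\right).
\]
If there are $q$ defects, $n$ is thus a signed sum of $2q+1$ powers of two. Let $\nu(n)$ be the number of maximal runs of ones in the binary expansion of $n$. Adding or subtracting a power of two, within the nonnegative integers, increases $\nu$ by at most one. Taking the positive terms first, we get $\nu(n)\le 2q+1$.

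By \eqref{eq:tail}, all labels are at most $3\log_2n$ with probability at least $1-1/n$. In that event, every defect has $\Delta\ge\const(\log n)^{-\epsilon}$. Hence
\[
t(v(T))\le\frac 1n+\exp\left(-\const(\nu(n)-1)(\log n)^{-\epsilon}\right).
\]
By the law of large numbers, $\nu(n)\ge\frac 15\log_2n$ on a set of density one. We conclude by Lemma \ref{lem:lift}, discarding finitely many $n$ to absorb the constant factors.
\end{proof}

Our admissible sequences come from maps of a torus. Let $\Gamma=\{(1,z):|z|=1\}\subset\R\times\mathbb C$. The points of $(\R\times\mathbb C)^m$ are written $x=(x_1,\dots,x_m)$ with $x_a=(t_a,z_a)$. The quadratic form
\[
H_0(x)=\sum_{a=1}^m\left(|z_a|^2-t_a^2\right)
\]
vanishes on $\Gamma^m$, and $H_0(x-x')=|x-x'|^2$ for $x,x'\in\Gamma^m$.

\begin{lemma}\label{lem:torus}
Let $\K_1,\dots,\K_m$ be cones over polygons in $\{1\}\times\mathbb C$, each containing $\Gamma$ in its interior, and let $\pi$ be a permutation of $\{1,\dots,m\}$. For every $a$, let $F_a$ be a quadratic map that is strictly positive from $\K_{\pi(a)}$ to $\K_a$ and satisfies $F_a(\Gamma)\subseteq\Gamma$ and $F_a(\{0\}\times\mathbb C)\subseteq\K_a$. Then every orbit in $\Gamma^m$ of the map $x\mapsto(F_a(x_{\pi(a)}))_a$ is admissible in $\K_1\times\dots\times\K_m$.
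\end{lemma}

\subsection*{Part (a)}
Let $m=3$, let $\pi$ be the identity, and take
\[
\K_a=\{(t,z):|\re z|+|\im z|\le 2t\},\qquad F_a(t,z)=\left(\tfrac 56t^2+\tfrac 16|z|^2,\ \omega_atz\right),
\]
where $\omega_a=\exp(2\pi i\theta_a)$. The generators of $\K_a$ are $(1,\pm2)$ and $(1,\pm2i)$. Suppose first that $\theta_a=1/8$. For the product of two equal, adjacent or opposite generators, the pair $(t,|\re z|+|\im z|)$ is respectively
\[
(3/2,\,2\sqrt2),\qquad(5/6,\,\sqrt2),\qquad(1/6,\,0).
\]
All these products are interior, so $F_a$ is strictly positive whenever $\theta_a$ is close to $1/8$. The other conditions of Lemma \ref{lem:torus} are immediate. Hence $p_k=((1,\omega_a^k))_a$ is admissible in a cone with $12$ generators.

If $1,\theta_1,\theta_2,\theta_3$ is a basis of a real number field of degree four, then for every integer $q\ge 1$ some $q\theta_a$ is at distance at least $\const q^{-1/3}$ from the integers \cite[Chapter II, \S4]{schmidt}. We take $\theta_a$ to be a rational translate of $2^{a/4}$ close to $1/8$. Then $H_0(p_j-p_k)\ge\const k^{-2/3}$ for $j<k$, and Proposition \ref{prop:criterion} gives (a).

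\subsection*{Part (b)}
Each circle above uses four coordinates. To spend only one coordinate for each dimension in which the orbit spreads, we let a fixed expanding map drive a linear contraction, as in the classical solenoid. We need three more lemmas.

\begin{lemma}\label{lem:doubling}
There are an integer $m\ge 3$ and a cone $\K_0\subset(\R\times\mathbb C)^m$ with the following property. If $|\zeta_k|=1$ and $\zeta_{k+m}=\zeta_k^2$ for all $k\ge 0$, then
\[
p_k=((1,\zeta_k),\dots,(1,\zeta_{k+m-1}))
\]
is admissible in $\K_0$.
\end{lemma}

We fix $m$ and $\K_0$, and call such a sequence $(\zeta_k)$ a \emph{doubling sequence}.

\begin{lemma}\label{lem:extension}
Let $(p_k)$ be admissible in $\K$. Suppose that vectors $w_k\in\R^N$ with coordinate sum zero satisfy
\[
w_{k+1}=Aw_k+G(p_k),
\]
where $A$ is a nonnegative matrix of spectral radius less than $1$, and $G$ is a quadratic map with $G(p_j-p_k)\ge 0$ for all $j,k$. Then $(p_k,w_k+w^*)$ is admissible in $\K\times\R_{\ge0}^N$ for some fixed vector $w^*$.
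\end{lemma}

Since $t(p_k)=1$, the vector $w_k$ is a linear function of the extended point $(p_k,w_k+w^*)$.

\begin{lemma}\label{lem:separation}
For every $D\ge 2$ there are a doubling sequence $(\zeta_k)$ and a matrix $B=\diag(\beta_1,\dots,\beta_D)$, with $0<\beta_i<1$, for which the following holds. Put
\[
b_k=1-\re\zeta_k,\qquad y_0=0,\qquad y_{k+1}=By_k+b_k\one.
\]
With $p_k$ as in Lemma \ref{lem:doubling}, we have for all $j<k$
\[
\dist(j,k):=\left(|p_j-p_k|^2+|y_j-y_k|^2\right)^{1/2}\ge\const k^{-1/(D-1)}.
\]
\end{lemma}

Take these sequences for some $D\ge 4$. Let $\beta=\max_i\beta_i$, and let $b=t-\re z_1$, a linear form with $b(p_k)=b_k$. We apply Lemma \ref{lem:extension} twice.

First we append $(y_k,\hat y_k)$, where $\hat y_k=-\sum_iy_{k,i}$. We have
\[
\hat y_{k+1}=\beta\hat y_k+\sum_i(\beta-\beta_i)y_{k,i}-Db_k.
\]
The matrix $A$ is thus nonnegative and triangular, with diagonal entries less than $1$. The map $G=t\,b\cdot(1,\dots,1,-D)$ vanishes on the differences $p_j-p_k$, because $t$ does. After this extension, $y_k$ is the value of a linear map $y$ at the $k$-th point.

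Next we append $(|y_k|^2,-|y_k|^2)$, with $A=\diag(0,\beta)$ and
\[
G=\Big(|By+b\one|^2,\ \ \beta|y|^2-|By+b\one|^2+\frac{D}{1-\beta}H_0\Big).
\]
The recurrence holds because $H_0$ vanishes on the sequence. On differences we have $H_0\ge b^2$, while convexity of the square gives
\[
(\beta_iy_i+b)^2\le\beta_iy_i^2+\frac{b^2}{1-\beta_i}\le\beta y_i^2+\frac{b^2}{1-\beta}.
\]
So $G$ is nonnegative on differences. After this extension, $|y_k|^2$ is the value of a linear form $q$ at the $k$-th point.

The quadratic form $H=H_0+|y|^2-tq$ vanishes on the final sequence. On the difference of its $j$-th and $k$-th points it equals $\dist(j,k)^2$. Proposition \ref{prop:criterion} gives dips of order $1-2/(D-1)$ in dimension $d=d_1+D+3$, where $d_1$ is the number of generators of $\K_0$. This proves (b) with $d_0=d_1+4$.

\section{Proofs of the lemmas for Theorem \ref{thm:dips}}\label{sec:lemmas2}

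\begin{proof}[Proof of Lemma \ref{lem:lift}]
Let $e_1,\dots,e_d$ be the generators. Every interior point is a combination of all of them with positive weights. Write $s=\sum_is_ie_i$ with $s_i>0$, and $e_i*e_j=\sum_kc^{(k)}_{i,j}e_k$ with $c^{(k)}_{i,j}\ge 0$. If $*$ is commutative and strictly positive, choose these coefficients positive and symmetric in $i,j$. These numbers define a system, and the map $x\mapsto\sum_ix_ie_i$ sends its vector for a tree $T$ to $v(T)$. The claim follows because every $t(e_i)$ is positive.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:labels}]
The points $p_k$ lie in the compact set $\{x\in\K:t(x)=1\}$. So there is $c>0$ with $2cp_k\preceq\ee$ for every $k$. By commutativity,
\begin{align*}
p_j*p_k&=\tfrac12(p_{j+1}+p_{k+1})-\tfrac12F(p_j-p_k)\\
&\preceq(1-c\Delta(j,k))\,\tfrac12(p_{j+1}+p_{k+1})\\
&\preceq\exp(-c\Delta(j,k))\,\tfrac12(p_{j+1}+p_{k+1}).
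\end{align*}
We now use induction on $T$, the case of a leaf being trivial. The product is monotone on $\K$, so we may multiply the bounds for the two branches. Their labelings are independent, so the product of the expectations is the expectation of the product. The displayed inequality then gives the bound for $T$, with the average of $p_{j+1}$ and $p_{k+1}$ corresponding to the choice at the root.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:torus}]
Put $t(x)=\frac1m\sum_at_a$, and let the $a$-th block of $F(x)$ be
\[
\Big[F_a(x_{\pi(a)})-\kappa t_{\pi(a)}^2\cdot(1,0)\Big]+\kappa t(x)^2\cdot(1,0).
\]
For small $\kappa>0$, the bilinear map corresponding to the bracket still takes values in $\K_a$ on the cone. As $(1,0)$ is interior to $\K_a$, the last term makes $F$ strictly positive. The two terms containing $\kappa$ cancel whenever $t_1=\dots=t_m$. This is the case on $\Gamma^m$ and on differences of its points, so the remaining conditions follow from those on $F_a$.
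\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:doubling}]
We use Lemma \ref{lem:torus} with $\pi(a)=a+1$ for $a<m$ and $\pi(m)=1$. Let $\eta=1/400$ and
\[
F_a(t,z)=\left((1-\eta)t^2+\eta|z|^2,\ tz\right)\quad(a<m),\qquad F_m(t,z)=\left(\tfrac89t^2+\tfrac19|z|^2,\ z^2\right).
\]
These maps preserve $\Gamma$, and $(p_k)$ is an orbit. It remains to choose $m$ and the cones. Put $\mathcal L(\rho)=\{(t,z):|z|\le\rho t\}$.

Let $a<m$, $2\le\rho\le 10$ and $|z|,|z'|\le\rho$. Under $F_a$, the second coordinate of the product of $(1,z)$ and $(1,z')$ has modulus $u=|z+z'|/2\in[0,\rho]$. The first coordinate is
\[
1-\eta+\eta\re(z\bar z')\ge\alpha+2\eta u^2,\qquad\text{where }\alpha=1-\eta-\eta\rho^2.
\]
Since $\alpha\ge 2\eta\rho^2$, the function $u/(\alpha+2\eta u^2)$ increases on $[0,\rho]$. It is therefore at most $\rho/(1+\eta(\rho^2-1))\le\rho/(1+3\eta)$. So $F_a$ sends pairs of nonzero vectors of $\mathcal L(\rho)$ to nonzero vectors of $\mathcal L(\rho/(1+3\eta))$.

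Under $F_m$, and for $|z|,|z'|\le 2$, the first coordinate of the product is at least $4/9$ and the second has modulus at most $4$. So $F_m$ sends pairs of nonzero vectors of $\mathcal L(2)$ to nonzero vectors of $\mathcal L(9)$. Also, $F_m(0,z)\in\mathcal L(9)$ for every $z$.

Choose $m\ge3$ so large that $q=5^{1/(m-1)}$ satisfies $q^2<1+3\eta$. Put $\rho_a=2q^{a-1}$, so that $\rho_1=2$ and $\rho_m=10$. Take cones over polygons with $\mathcal L(\rho_a/q)\subseteq\K_a\subseteq\mathcal L(\rho_a)$. All conditions of Lemma \ref{lem:torus} hold, because $\rho_{a+1}/(1+3\eta)<\rho_a/q$, $9<\rho_m/q$ and $1<\rho_1/q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:extension}]
Let $w^*=Q(I-A)^{-1}\one\ge Q\one$. For large $Q$, the vector $w_0+w^*$ is positive, and $\tilde G=G+Qt^2\one$ is strictly positive from $\K$ to $\R^N_{\ge0}$. The translated vectors satisfy the recurrence with $\tilde G$ in place of $G$. Define
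\begin{align*}
\tilde t(x,w)&=\frac12\Big(t(x)+\frac{\sum_iw_i}{\sum_iw_i^*}\Big),\\
\tilde F(x,w)&=\Big[\big(F(x),\ t(x)Aw+\tilde G(x)\big)-\kappa t(x)^2(\ee,\one)\Big]+\kappa\tilde t(x,w)^2(\ee,\one).
\end{align*}
The form $\tilde t$ is strictly positive. For small $\kappa>0$, the bilinear map corresponding to the bracket preserves $\K\times\R^N_{\ge0}$, so $\tilde F$ is strictly positive. On the extended sequence we have $t=\tilde t=1$, so $\tilde F$ sends each point to the next. On differences we have $t=\tilde t=0$, so $\tilde F$ takes the value $(F(p_j-p_k),G(p_j-p_k))$, which lies in the cone.
\end{proof}

The last proof uses infinite de Bruijn sequences. Over a finite alphabet $\Sigma$ with at least three symbols, there is an infinite sequence such that, for every $l\ge1$, its first $|\Sigma|^l+l-1$ terms contain every word of length $l$ exactly once \cite{becher}.

\begin{proof}[Proof of Lemma \ref{lem:separation}]
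We encode such a sequence in $(\zeta_k)$ so that the recently read symbols can be recovered from $(p_k,y_k)$. In this proof $\|\cdot\|$ is the maximum norm.

\emph{The construction.} Fix $1\le\mu_1<\dots<\mu_D=\mu<D/(D-1)$. For a parameter $\tau=(\tau_1,\dots,\tau_D)$ with $(a-1)/D<\tau_a<a/D$, put
\[
J(\tau)=\bigcup_{a=1}^D\Big[\frac{a-1}D,\tau_a\Big],\qquad\Psi(\tau)=\Big(\frac32\int_{J(\tau)}e^{-\mu_ix}\,dx\Big)_{1\le i\le D}.
\]
The Jacobian matrix $\frac32(e^{-\mu_i\tau_a})_{i,a}$ is nonsingular, because a nontrivial combination of $D$ distinct real exponentials has fewer than $D$ real zeros. So the image of $\Psi$ contains a closed cube of positive vectors.

Let $N$ be a large integer, $L=\lceil N\log N\rceil$ and $\beta_i=\exp(-\mu_i/(mN))$. The diagonal entries of $E=B^{mL}$ lie between $\frac12N^{-\mu}$ and $N^{-1}$. Let $W(\tau)=\varepsilon_L\dots\varepsilon_1$ be the binary word in which $\varepsilon_l=1$ exactly when $l$ is even and $l/N\in J(\tau)$. For parameters $\tau^0,\tau^1,\dots$ to be chosen later, define in binary notation
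\[
\theta_n=0.W(\tau^n)W(\tau^{n+1})\dots\in[0,1/4].
\]
The doubling sequence is
\[
\zeta_{ml}=\exp(2\pi i\,2^l\theta_0),\qquad\zeta_{ml+1}=\exp\Big(\frac{2\pi i\,2^l}{2^L-1}\Big),\qquad\zeta_{ml+a}=1\quad(2\le a<m).
\]
We call the terms $\zeta_{ml+1}$ the \emph{clock}. They run periodically through $L$ distinct values, none of which is $1$.

\emph{Recovering the last symbol.} Put $Y_n=y_{nmL}$. Then
\[
Y_{n+1}=EY_n+U_n+V,
\]
where the contribution $V\ge0$ of the clock does not depend on $n$, and
\[
U_{n,i}=\beta_i^{-1}\sum_{l=1}^Le^{-\mu_il/N}(1-\cos2\pi x_{n,l}),\qquad x_{n,l}=0.\varepsilon_l\dots\varepsilon_1+2^{-l}\theta_{n+1}.
\]
The digits here are those of $W(\tau^n)$. In the estimates that follow, implied constants are independent of $N$, $n$ and the parameters.

Suppose $l$ is at distance more than $u\ge0$ from all $2D$ endpoints of $NJ(\tau^n)$, one of which is $0$. Then the first $\lfloor u\rfloor$ digits of $x_{n,l}$ alternate if $l/N\in J(\tau^n)$, and vanish otherwise. Accordingly, $1-\cos2\pi x_{n,l}$ is $\frac32+O(2^{-u})$ or $O(2^{-u})$. These errors sum to $O(1)$. Comparing the sum with an integral and using $\beta_i^{-1}=1+O(1/N)$, we get $U_n=N\Psi(\tau^n)+O(1)$. Moreover $\|Y_n\|\le 2/(1-\beta_1)=O(N)$, so $EY_n=O(1)$. Hence
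\[
\|Y_{n+1}-V-N\Psi(\tau^n)\|\le K
\]
for some $K$ independent of $N$, $n$ and the parameters.

Using the cube in the image of $\Psi$, we choose a set $\Sigma$ of at least $cN^D$ parameters, with $c>0$ independent of $N$, whose vectors $N\Psi(\tau)$ have norms at least $K+1$ and mutual distances at least $2K+1$. Since $\mu(D-1)<D$, we can fix $N$ so large that
\[
|\Sigma|\ge(3N^\mu)^{D-1}.
\]
Let $\tau^0,\tau^1,\dots$ be an infinite de Bruijn sequence over $\Sigma$. For $n<n'$ we now have
\begin{equation}\label{eq:last-symbol}
\|Y_n-Y_{n'}\|\ge1\qquad\text{if $n=0$ or $\tau^{n-1}\ne\tau^{n'-1}$.}
\end{equation}

\emph{Going backwards.} Put $\delta(n,n')=\|Y_n-Y_{n'}\|+7|\theta_n-\theta_{n'}|$. Suppose $\tau^n=\tau^{n'}$. Then $|\theta_n-\theta_{n'}|=2^{-L}|\theta_{n+1}-\theta_{n'+1}|$. Since $2\pi\beta_i^{-1}\le7$ for large $N$, we also have $\|U_n-U_{n'}\|\le7|\theta_{n+1}-\theta_{n'+1}|$. It follows that $\|E(Y_n-Y_{n'})\|\le\delta(n+1,n'+1)$, and so
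\begin{equation}\label{eq:backwards}
\delta(n,n')\le3N^\mu\,\delta(n+1,n'+1).
\end{equation}

Given $n<n'$, let $l\le n$ be the largest number such that $\tau^{n-a}=\tau^{n'-a}$ for $1\le a\le l$. If $l\ge1$, a word of length $l$ occurs twice among the first $n'$ terms. Therefore $|\Sigma|^l\le n'$, which also holds for $l=0$. By \eqref{eq:last-symbol} and \eqref{eq:backwards},
\[
\delta(n,n')\ge(3N^\mu)^{-l}\ge|\Sigma|^{-l/(D-1)}\ge(n')^{-1/(D-1)}.
\]

\emph{Arbitrary pairs.} As $\theta_n,\theta_{n'}\in[0,1/4]$, we have $\dist(nmL,n'mL)\ge\const\delta(n,n')$. This proves the lemma when $j,k$ are multiples of $mL$. The recurrences give $\dist(j+1,k+1)\le\const\dist(j,k)$, so the lemma holds whenever $j\equiv k\pmod{mL}$.

If $j\equiv k\pmod m$ but $j\not\equiv k\pmod{mL}$, then $p_j$ and $p_k$ carry different clock values in the same block. If $j\not\equiv k\pmod m$, the clocks of the two points are aligned with terms of the other point whose indices are $1+(k-j)$ and $1-(k-j)$ modulo $m$. Neither residue is $1$, and since $m\ge3$ they are not both $0$. So a clock value is aligned with the constant $1$. In both cases $\dist(j,k)\ge\const$.
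\end{proof}

\section{Proof of Theorem \ref{thm:no-exponent}}\label{sec:no-exponent}

Let $N_1=4$ and $N_{i+1}=N_i^3$. Define $\theta\in(0,1)$ by letting its $l$-th binary digit be $1$ exactly when $l$ is even and lies in none of the intervals $(N_i,N_i+N_i^2]$. For $0\le l<N_{i+1}$, the fractional part of $2^l\theta$ is between $2^{-N_i^2-2}$ and $2/3$. For $l=N_i$ it is at most $2^{-N_i^2}$. Let $(\zeta_k)$ be the doubling sequence in which $\zeta_k$ has argument $2\pi\cdot2^{\lfloor k/m\rfloor}\theta$. The numbers $b_k=1-\re\zeta_k$ satisfy
\begin{equation}\label{eq:b}
b_k\ge\const4^{-N_i^2}\quad(k<mN_{i+1}),\qquad b_{mN_i}\le\const4^{-N_i^2}.
\end{equation}

Lemma \ref{lem:doubling} gives an admissible sequence $(p_k)$ in $\K_0$, with a product $*$ and a form $t$. For small $\epsilon>0$, the form $f=t-\epsilon(t-\re z_1)$ is strictly positive, and $f(p_k)=1-\epsilon b_k$. Lemma \ref{lem:labels} with $\Delta=0$ gives $t(v(T))\le1$ and
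\begin{equation}\label{eq:f}
0\le f(v(T))\le1-\epsilon\,\mathbb E\,b_{h(T)}\le1.
\end{equation}

On $\K_0\times\R_{\ge0}^2$, take the starting vector $(p_0,1,1)$ and the product
\[
(x,\xi_1,\xi_2)*(x',\xi_1',\xi_2')=\big(x*x',\ \xi_1f(x'),\ (\xi_1+\xi_2)f(x')\big).
\]
Let $T_1,\dots,T_q$ be the right branches along the path from the root of a tree to its leftmost leaf. The last two coordinates of the vector of this tree are
\[
\xi_1=\prod_{a=1}^qf(v(T_a)),\qquad\xi_2=(q+1)\prod_{a=1}^qf(v(T_a)).
\]
We pass to a system by Lemma \ref{lem:lift}, using the form $t+\xi_1+\xi_2$. This system has $g(n)\le\const n$ and $g(2^k)\ge\const$. So $\lambda=1$, and the limit superior in the theorem is at most $1$. By Theorem \ref{thm:main}, the limit inferior is at least $0$.

Take $q=4^{N_i^2}$ and let all $T_a$ be perfect trees of height $mN_i$. The number of leaves is $n=1+q2^{mN_i}=q^{1+o(1)}$. By \eqref{eq:b} we have $\xi_2\ge\const q$, so the limit superior is $1$.

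Now take $n=2^{N_{i+1}}$. By \eqref{eq:tail}, a tree $T$ with at most $n$ leaves has $h(T)\le N_{i+1}+1<mN_{i+1}$ with probability at least $1/2$. So \eqref{eq:b} and \eqref{eq:f} give $f(v(T))\le1-\const4^{-N_i^2}$ for every such tree. It follows that
\[
g(n)\le\const\max_{q\ge0}\,(q+1)\exp\big(-\const4^{-N_i^2}q\big)\le\const4^{N_i^2}=n^{o(1)},
\]
and the limit inferior is $0$.

\section{Proof of Theorem \ref{thm:algebraic}}\label{sec:algebraic}

All coefficients of $t(x)Sy+t(y)Sx$ are integers greater than $1$, so those of $*$ are positive integers. We divide $*$ by $18$ and $s$ by $9$. This divides the growth rate and the rates of all patterns by $162$. The new quadratic map is
\[
F(x)=\tfrac19\left(t(x)Sx+(x_2^2-x_1x_3)\one\right).
\]

For $\psi(a)=(a^2,a(1-a),(1-a)^2)$, direct calculation gives $t(\psi(a))=1$ and $F(\psi(a))=\psi((1+a)/3)$. The new starting vector is $\psi(2/3)$. So the vectors of the perfect trees are
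\[
p_k=\psi(a_k),\qquad a_k=\frac12+\frac{1}{6\cdot3^k}.
\]
The difference $x=p_j-p_k$ satisfies $t(x)=0$, so $x_2^2-x_1x_3=(x_1-x_3)^2/4=(a_j-a_k)^2$. Hence $(p_k)$ is admissible in $\R^3_{\ge0}$, and Lemma \ref{lem:labels} applies with $\ee=\one$ and $\Delta(j,k)=(a_j-a_k)^2/9$. In particular $t(v(T))\le1$, with equality for perfect trees, and the new growth rate is $1$.

Let $P=(T,\ell)$ be a pattern, and let $H$ be the height of $T$. Since $(a_k)$ is strictly decreasing, $\Delta(j,k)$ is bounded away from zero over all pairs with $k\le H$ and $j\ne k$. Consider the tree obtained by composing $q$ copies of $P$, whose vector is $M(P)^qs$. The path from its root to its marked leaf has at least $q$ internal vertices. Each of them has a child off the path, whose label is at most $H$.

In every labeling, any $H+2$ consecutive internal vertices of this path include a defect. Otherwise the labels would increase by one at each step upwards. The top vertex would then have one child with label at least $H+1$ and one with label at most $H$, so it would be a defect after all.

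There are thus at least $\lfloor q/(H+2)\rfloor$ defects on the path. By Lemma \ref{lem:labels}, $M(P)^qs$ tends to zero. Since $s$ is positive, the spectral radius of $M(P)$ is less than $1$.

\section{Some further discussions}\label{sec:discussions}

The upper bound of Theorem \ref{thm:main} remains true for a nonnegative vector $s$ if $\lambda$ is defined as a limit superior, which is the setting of \cite{bui3,rosenfeld}. Indeed, its proof uses the positivity of $s$ only through Lemma \ref{lem:component}. After deleting the coordinates that vanish on every tree, the proof of that lemma works with a fixed tree having a positive $j$-th entry in place of a leaf, wherever $s_j>0$ was needed. The lower bound cannot hold for all $n$ in this setting, as $g(n)$ may vanish infinitely often \cite{bui1}.

Theorems \ref{thm:main} and \ref{thm:dips} do not determine the best exponent of $\log n$ in a given dimension, and we made no attempt to reduce $d_0$. The systems in Theorems \ref{thm:dips} and \ref{thm:no-exponent} also use real numbers that are not required to be rational.

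\begin{question}
What is the smallest dimension of a system with $\liminf_{n\to\infty}g(n)/\lambda^n=0$? Is there such a system with integer coefficients and entries?
\end{question}

\end{document}
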